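\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pZ}{\Z_{\geq 0}}
\newcommand{\CA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medbreak}
\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\neu}[1]{\par\medskip\refstepcounter{para}\label{#1}%
  \textbf{(\thepara)}\qquad}
\begin{document}
\title{\bf A short proof of Altmann's theorem on the associated primes of
$\CA$-graded ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altmann proved that the associated primes of monomial $\CA$-graded ideals
have the chain property in dimension $d\leq 2$, but not always for $d=3$.
We obtain the first statement from a divisibility argument, and the second
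from a quadratic ideal in eight variables that can be checked by inspection.
\end{abstract}

\section{Introduction}

\neu{agraded}
Let $\CA:\Z^n\to\Z^d$ be a linear map whose kernel meets $\pZ^n$ only in
$0$. We grade $S:=\C[x_1,\dots,x_n]$ by $\deg x^a:=\CA(a)$ and put
$a_i:=\deg x_i$. Following Sturmfels \cite{agraded}, a homogeneous ideal
$I\subseteq S$ is {\em $\CA$-graded} if
\[
\dim_\C (S/I)_q=1\qquad\text{for all } q\in\CA(\pZ^n).
\]
Thus $S/I$ has the same Hilbert function as the semigroup algebra
$\C[\CA(\pZ^n)]$, and hence the same Krull dimension, namely the rank of
$\CA$. Replacing $\Z^d$ by the image of $\CA$, we assume that this rank
is $d$.

\neu{chains}
The basic examples are toric ideals and their initial ideals. Ho\c{s}ten and
Thomas \cite{primechain} showed that the monomial ideals among them have the
following property.

{\bf Definition:}
An ideal has the {\em chain property} if each of its embedded primes $P$
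contains an associated prime of height $\height(P)-1$.

Altmann \cite{Altmann} determined the dimensions in which this is forced by
the Hilbert function alone. Our purpose is to give a simpler proof of his
result.

{\bf Theorem (\ref{dim2})/(\ref{dim3}):}
{\em Every monomial $\CA$-graded ideal of dimension $d\leq 2$ has the chain
property. For $d=3$, and for each larger $d$, there are monomial
$\CA$-graded ideals without it.}

\neu{method}
The proof in \cite{Altmann}, the only one we know of, describes the
associated primes by standard pairs. It shows that the top-dimensional pairs
triangulate the cone spanned by the $a_i$, matches the pairs over each cell
with the cosets of a sublattice, and locates a gap between shifted cells by
linear inequalities. We keep two of its ideas: to order the $a_i$ by angle,
and to follow the rays in these directions from the degree of a socle
monomial. The standard pairs, the triangulation, the cosets and the
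inequalities are not needed. Instead, Hilbert's basis theorem supplies one
monomial for each ray (\S\ref{free}), and we compare two of these monomials
(\S\ref{plane}).

The counterexample in \cite{Altmann} has $16$ variables and $100$
generators. Ours (\S\ref{space}) has $8$ variables and $21$ quadratic
generators, and checking its Hilbert function amounts to listing the subsets
of $\{1,2,3\}$. It is built on Altmann's cyclic arrangement of three planes;
the precise relation is explained in (\ref{origin}).

\section{Free monomials}\label{free}

\neu{standard}
Let $I\subseteq S$ be a monomial $\CA$-graded ideal. The monomials outside
$I$ are called {\em standard}. They obey two rules:
\begin{itemize}
\item[(i)] Divisors of standard monomials are standard.
\item[(ii)] Each $q\in\CA(\pZ^n)$ is the degree of exactly one standard
monomial.
\end{itemize}
For $\ell\subseteq\{1,\dots,n\}$ put $P_\ell:=(x_k\mid k\notin\ell)$, a
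prime of height $n-\#\ell$, and let $\fm:=P_\emptyset$. We use the textbook
fact that every associated prime of a monomial ideal $J$ is one of the
$P_\ell$ and equals $(J:u)$ for some monomial $u\notin J$,
cf.\ \cite[\S1.3]{HH}.

\neu{extend}
{\bf Definition:}
A monomial $u$ is {\em $\ell$-free} if $uv$ is standard for every monomial
$v$ in the variables $x_i$, $i\in\ell$. Equivalently,
$(I:u)\subseteq P_\ell$.

{\bf Lemma:}
{\em If $u$ is $\{i\}$-free and $P_{\{i\}}$ is not associated to $I$, then
$u$ is $\{i,j\}$-free for some $j\neq i$.}

{\bf Proof:}
Choose a minimal prime $P_\ell$ of $(I:u)$ inside $P_{\{i\}}$. It is
associated to $I$, since multiplication by $u$ embeds $S/(I:u)$ into $S/I$.
Hence $\ell\supsetneq\{i\}$, and $u$ is $\ell$-free.
\qed

\neu{ray}
{\bf Lemma:}
{\em Let $q\in\CA(\pZ^n)$ and $x_i\notin\sqrt I$. Then the standard monomial
$v_N$ of degree $q+Na_i$ is $\{i\}$-free for all large $N$.}

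{\bf Proof:}
The ideal $(v_0,v_1,\dots)$ is generated by finitely many of the $v_N$. So
some $v_M$ divides $v_{M+k}$ for infinitely many $k\geq 0$. For these $k$,
the monomials $v_{M+k}/v_M$ and $x_i^k$ are standard and of the same degree,
whence $v_{M+k}=v_Mx_i^k$. By (i), $v_Mx_i^k$ is then standard for
{\em every} $k\geq 0$. It is therefore $\{i\}$-free, and it equals $v_{M+k}$
by (ii).
\qed

\section{The chain property in dimension two}\label{plane}

\neu{dim2}
{\bf Theorem:}
{\em Every monomial $\CA$-graded ideal $I\subseteq S$ of dimension $d\leq 2$
has the chain property.}

{\bf Proof:}
All primes containing $I$ have height at least $n-2$. So an embedded prime
other than $\fm$ has height $n-1$ and contains a minimal prime of height
$n-2$. If the chain property fails, then $\fm$ must therefore be embedded,
while no $P_{\{i\}}$ is associated. Suppose this is the case, and write
$\fm=(I:w)$ with a standard monomial $w$.

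Let $x_1,\dots,x_r$ be the variables outside $\sqrt I$; we have $r\geq 1$
because $\fm$ is not minimal. Their degrees are nonzero vectors in a pointed
cone of dimension at most two. We number them by increasing angle, breaking
ties arbitrarily.

Let $u_i$ be the standard monomial with the same degree as $wx_i^N$, where
$N\geq 1$ is so large that $u_i$ is $\{i\}$-free for all $i\leq r$,
cf.\ Lemma (\ref{ray}). By Lemma (\ref{extend}),
\[
u_i \text{ is } \{i,f(i)\}\text{-free for some } f(i)\neq i.
\]
In particular, all monomials in $x_i$ and $x_{f(i)}$ are standard, and so
$f(i)\leq r$.

{\em Step 1: There are $i\neq j$ with $f(i)=j$ and $f(j)=i$.}\\
An index $k$ strictly between $i$ and $f(i)$ would give a relation
$\gamma a_k=\alpha a_i+\beta a_{f(i)}$ with integers $\alpha,\beta\geq 0$
and $\gamma\geq 1$. Then $x_k^\gamma$ and $x_i^\alpha x_{f(i)}^\beta$ would
be different standard monomials of the same degree. Hence $f(i)=i\pm1$ for
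all $i$, and in particular $f(1)=2$. Take the largest $i$ with $f(i)=i+1$,
and put $j:=i+1$.

{\em Step 2: For these indices, $u_i=wx_i^N$.}\\
Both $u_i$ and $u_j$ are $\{i,j\}$-free. So $u_ix_j^N$ and $u_jx_i^N$ are
standard, and both have the degree of $wx_i^Nx_j^N$. By (ii),
\[
u_i\,x_j^N=u_j\,x_i^N .
\]
Thus $x_i^N$ divides $u_i$. The quotient is standard and has the degree of
$w$, so it equals $w$.

Since $u_i$ is standard, this contradicts $wx_i\in I$.
\qed

\section{A quadratic counterexample in dimension three}\label{space}

\neu{dim3}
The argument above rests on finding two indices that point to each other.
In three-space one can avoid this by the cycle $1\to2\to3\to1$. It
corresponds to the following decomposition of the vector space
$R:=\C[x_1,x_2,x_3]$:
\[
R=\C\oplus x_1\C[x_1,x_2]\oplus x_2\C[x_2,x_3]\oplus x_3\C[x_3,x_1]
\oplus x_1x_2x_3R. \tag{$*$}
\]
Indeed, the five summands are spanned by the monomials with support
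\[
\emptyset;\qquad \{1\},\{1,2\};\qquad \{2\},\{2,3\};\qquad
\{3\},\{3,1\};\qquad \{1,2,3\},
\]
respectively. We introduce one new variable for each summand.

{\bf Theorem:}
{\em For every $d\geq 3$ there is a monomial $\CA$-graded ideal of dimension
$d$ which does not have the chain property.}

{\bf Proof:}
Let first $d=3$. In $S:=R[w,y_1,y_2,y_3,z]$ put $\fn:=(w,y_1,y_2,y_3,z)$ and
\[
I:=\fn^2+(wx_1,\,wx_2,\,wx_3,\;y_1x_3,\;y_2x_1,\;y_3x_2).
\]
Its standard monomials are displayed by
\[
S/I=R\oplus w\,\C\oplus y_1\C[x_1,x_2]\oplus y_2\C[x_2,x_3]
\oplus y_3\C[x_3,x_1]\oplus zR. \tag{$**$}
\]
Define $\CA:\Z^8\to\Z^3$ by giving $x_1,x_2,x_3,w$ the degrees $(2,0,0)$,
$(0,1,0)$, $(0,0,1)$, $(1,0,0)$, and by setting
\[
\deg y_i:=\deg(wx_i),\qquad \deg z:=\deg(wx_1x_2x_3).
\]
All eight degrees lie in $\pZ^3\setminus\{0\}$.

{\em Step 1: $I$ is $\CA$-graded.}\\
The substitution $y_i\mapsto wx_i$, $z\mapsto wx_1x_2x_3$ preserves degrees.
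By $(*)$ and $(**)$, it maps the standard monomials bijectively onto the
monomials of $R\oplus wR$. These have each $q\in\pZ^3$ as a degree exactly
once: in $R$ if $q_1$ is even, and in $wR$ if $q_1$ is odd.

{\em Step 2: The chain property fails.}\\
The prime $\fm=(I:w)$ has height $8$, and it is embedded because
$\sqrt I=\fn$. An associated prime of height $7$ would be generated by $\fn$
and two of the $x_i$, and it would equal $(I:u)$ for a standard monomial
$u$. But by $(**)$, $w$ is annihilated by all three $x_i$, and every other
standard monomial by at most one of them.

For $d>3$, adjoin $d-3$ variables whose degrees are the remaining unit
vectors of $\Z^d$. The extension of $I$ again has exactly one standard
monomial in each degree $q\in\pZ^d$. Its associated primes are the
extensions of those of $I$, and their heights are unchanged.
\qed

{\bf Remark:}
We have $\CA(\pZ^8)=\pZ^3$. So the underlying toric variety is $\C^3$, just
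as for the example in \cite{Altmann}.

\neu{origin}
The decomposition $(*)$ is not new. Its last four summands form a well-known
Stanley decomposition of the ideal $(x_1,x_2,x_3)$, cf.\ \cite[\S1]{HVZ}.
Moreover, it can be found inside the example of \cite[\S4]{Altmann}, in the
degrees with three odd entries. There, four of the five pieces are generated
by products of nilpotent variables. The factors of these products are
standard as well, and they have to be fitted into six further residue
classes modulo $2$. In our example, $S/I$ is Nagata's idealization
\cite{Nagata} of the direct sum of the five pieces, each regarded as a
cyclic $R$-module. Every piece is then generated by a variable, so there are
no factors to accommodate.

\end{document}
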